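\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{thm}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\m{{\mathfrak m}}
\def\p{{\mathfrak p}}
\def\len{{\lambda}}
\def\C{{\mathcal C}}
\DeclareMathOperator{\eh}{e}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}

\begin{document}

\title{An optimal lower bound for the constant in Lech's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mumford's flat multiplicities of a local ring $R$ are the best constants in Lech's inequality for the power series rings over $R$. We determine the least value that each of them, and their limit, can take on Noetherian local rings of given dimension and multiplicity. This yields the largest multiplicity of a lim-stable ring in every dimension $d$. It is $36$ when $d=2$, and it is asymptotic to $s^d$, where $s$ is the larger positive root of $\exp(s)=s^{d+1}$. For Cohen--Macaulay rings it is asymptotically smaller by the factor $\exp(1)$.
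\end{abstract}
\maketitle

\section{Introduction}

Let $(R,\m)$ be a Noetherian local ring of dimension $d\geq 1$. Lech (\cite{Lech}) proved that every $\m$-primary ideal $I$ satisfies
\[
\eh(I)\leq d!\,\eh(R)\,\len(R/I),
\]
where $\len$ denotes length, $\eh(I)$ is the Hilbert--Samuel multiplicity, and $\eh(R)=\eh(\m)$. The factor $\eh(R)$ can often be lowered, and lowered further after adjoining variables. Mumford (\cite[\S 3]{Mum}) measured this by the \emph{flat multiplicities}
\[
c_k(R)=\sup_J\ \frac{\eh(J)}{(d+k)!\,\len(R[[T_1,\ldots,T_k]]/J)},
\]
where $J$ runs over the proper ideals of finite colength. They form a non-increasing sequence, whose limit we denote by $c_\infty(R)$. Our main result (Theorem \ref{main}) gives, for each $1\leq k\leq\infty$, the least value of $c_k(R)$ among all Noetherian local rings of dimension $d$ and multiplicity $n$. It is attained by a union of $n$ independent linear spaces, and it equals
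\[
\sup_\chi\ \frac{n\int_0^\infty\chi(x)\frac{x^{d-1}}{(d-1)!}\,dx}{1+n\sum_{j\geq1}\binom{j+d-1}{d-1}\chi(j)}.
\]
Here $\chi$ is non-negative and non-increasing, $\chi(0)=1$, the integral is finite, and $\chi^{1/k}$ is convex. For $k=\infty$ the last condition means that $\chi$ is log-convex.

Mumford called $R$ \emph{semistable} if $c_1(R)=1$, and showed that the local rings of an asymptotically Chow semistable variety have this property. His bound
\[
c_k(R)\geq\max\{1,\ \eh(R)/(d+k)!\}
\]
limits their multiplicity to $(d+1)!$. Ma and Smirnov (\cite{MS}) call $R$ \emph{lim-stable} if $c_\infty(R)=1$. They proved that this weaker condition localizes, and that it already forces semi-log canonical singularities under mild assumptions. Although Mumford's bound says nothing about the multiplicity when $k\to\infty$, they showed that the multiplicity of a lim-stable Cohen--Macaulay ring is bounded in terms of $d$, by $2$ when $d=1$ and by $16$ when $d=2$. These results leave the following question open.

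\begin{ques}\label{ques}
What is the best lower bound for $c_k(R)$ and $c_\infty(R)$ in terms of the dimension and the multiplicity of $R$? In particular, how large can the multiplicity of a lim-stable local ring of dimension $d$ be?
\end{ques}

Theorem \ref{main} and Corollary \ref{threshold} answer both parts, with no assumption on the depth or the characteristic. It follows that Mumford's bound is optimal for $k=1$ and for no larger $k$, and that the least value of $c_\infty$ is asymptotic to $n/(\log n)^d$ as $n\to\infty$. The largest multiplicity of a lim-stable ring is $((1+o(1))\,d\log d)^d$, and we find an asymptotic equivalent for it (Corollary \ref{asymptotics}). For Cohen--Macaulay rings we find the exact minimum of $c_k$ only when $d-1$ divides $n$. This determines the largest multiplicity in that class up to an additive error of $d-2$ (Theorem \ref{CM}).

The closest earlier result is the lower bound for $c_\infty$ in terms of Hilbert series in \cite{MS}, which corresponds to the functions $\chi(x)=\exp(-sx)$. We allow a larger class of functions, replace the Cohen--Macaulay hypothesis by an estimate for integral closures, and prove a matching upper bound.

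Section \ref{prelim} sets up the extremal problem and recalls what we need about monomial ideals. In Section \ref{normal} we bound the Hilbert function of the integral closures of the powers of $\m$. Section \ref{lower} turns such bounds into lower bounds for $c_k$, and Section \ref{upper} proves the opposite inequality for certain unions of toric cones. We combine these results in Section \ref{mainresult}. The last section treats Cohen--Macaulay rings and works out the case of dimension two.

\section{Preliminaries}\label{prelim}

Throughout, $d\geq1$, and $T$ stands for $T_1,\ldots,T_k$. The numbers $c_k(R)$ do not change under completion. We refer to \cite{SH} for multiplicities, reductions and integral closure.

\subsection{Monomial ideals}

Let $C\subseteq\mathbb R^l$ be a pointed rational polyhedral cone of dimension $l$. For a closed convex set $P\subseteq C$ with bounded complement we put $\covol(P)=\vol(C\setminus P)$. The \emph{Newton polyhedron} of a monomial ideal of $K[C\cap\mathbb Z^l]$, with $K$ a field, is the convex hull of the exponents of its monomials. We use two known facts; see \cite{KK} for both, and also \cite{KT} for the second.

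\begin{thm}\label{convex}
With the notation above, the following hold.
\begin{enumerate}
\item A proper monomial ideal of finite colength with Newton polyhedron $P$ has multiplicity $l!\covol(P)$.
\item If $P,P'\subseteq C$ are closed convex sets with bounded complements and $0\leq\theta\leq1$, then
\[
\covol((1-\theta)P+\theta P')^{1/l}\leq(1-\theta)\covol(P)^{1/l}+\theta\covol(P')^{1/l}.
\]
\end{enumerate}
\end{thm}

\subsection{An extremal problem}

Let $\mu$ be the measure $x^{d-1}dx/(d-1)!$ on $[0,\infty)$. For $1\leq k<\infty$, let $\C_k$ be the set of non-increasing $\mu$-integrable functions $\chi\colon[0,\infty)\to[0,1]$ such that $\chi(0)=1$ and $\chi^{1/k}$ is convex. These sets decrease with $k$. Their intersection $\C_\infty$ consists of the log-convex members of $\C_1$, that is, those with
\[
\chi((1-\theta)x+\theta y)\leq\chi(x)^{1-\theta}\chi(y)^\theta\qquad\text{for }0<\theta<1.
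\]

A \emph{numerical function of multiplicity $n$} is a function $H\colon\mathbb N\to\mathbb N$ with $H(0)=1$ and $H(j)\sim nj^{d-1}/(d-1)!$. For such a function and $1\leq k\leq\infty$ set
\[
F_k(H)=\sup_{\chi\in\C_k}\ \frac{n\int\chi\,d\mu}{\sum_{j\geq0}H(j)\chi(j)}.
\]
We have $\int\exp(-sx)\,d\mu=s^{-d}$ for $s>0$. Letting $s\to0$ shows that $F_k(H)\geq1$.

To compare integrals with sums we use the weights
\[
w_j=\int\max\{0,1-|x-j|\}\,d\mu,\qquad j\geq 0.
\]

\begin{lem}\label{weights}
We have $w_0=1/(d+1)!$ and $w_j\leq\binom{j+d-1}{d-1}$ for $j\geq1$. If $d\geq2$ and $j\geq1$, then
\begin{equation}\label{wbound}
w_j\leq\frac{j(j+1)^{d-2}}{(d-1)!}\leq\binom{j+d-2}{d-1}.
\end{equation}
For $\chi\in\C_1$ and every integer $m\geq0$,
\begin{equation}\label{trapezoid}
\int_m^\infty\chi\,d\mu\leq\sum_{j\geq m}w_j\chi(j).
\end{equation}
For $\chi\in\C_\infty$ and $s>0$,
\begin{equation}\label{holder}
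\int\chi\,d\mu\leq s^{-d}+d\exp(s)s^{-d-1}\chi(1)+\sum_{j\geq1}w_j\chi(j).
\end{equation}
\end{lem}

\begin{proof}
The value of $w_0$ is a direct computation. If $d=1$, then $w_j=1$ for $j\geq1$. If $d\geq2$, use $x^{d-1}\leq(j+1)^{d-2}x$ on $[j-1,j+1]$. Inequality (\ref{trapezoid}) holds because a convex function lies below its linear interpolation at the integers.

For $\chi\in\C_\infty$, real $s$ and $0<\theta<1$, the inequality between geometric and arithmetic means gives
\begin{equation}\label{amgm}
\chi(j+\theta)\leq(1-\theta)\exp(-s\theta)\chi(j)+\theta\exp(s-s\theta)\chi(j+1).
\end{equation}
Take $j=0$ and $s>0$, and integrate over $[0,1]$. Since $\int\exp(-sx)\,d\mu=s^{-d}$ and $\int x\exp(-sx)\,d\mu=ds^{-d-1}$, we obtain the first two terms of (\ref{holder}). The sum comes from (\ref{trapezoid}) with $m=1$.
\end{proof}

\begin{lem}\label{limit}
Let $H$ be a numerical function of multiplicity $n$ with $H(j)\geq nw_j$ for all $j\geq1$. Then $F_\infty(H)=\lim_{k\to\infty}F_k(H)$.
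\end{lem}

\begin{proof}
The sequence $F_k(H)$ is non-increasing and $F_k(H)\geq F_\infty(H)\geq1$. It is enough to show that $F_\infty(H)\geq b$ whenever $1<b<\lim F_k(H)$. Choose $\chi_k\in\C_k$ with
\[
b\sum_{j\geq0}H(j)\chi_k(j)\leq n\int\chi_k\,d\mu.
\]
Applying (\ref{trapezoid}), first with $m=0$ and then with any $m\geq1$, we get
\[
(b-1)\sum_{j\geq0}H(j)\chi_k(j)\leq nw_0
\quad\text{and}\quad
b\sum_{j<m}H(j)\chi_k(j)\leq n\int_0^m\chi_k\,d\mu.
\]
By Helly's selection theorem, a subsequence converges pointwise to a non-increasing function $\chi$ with $\chi(0)=1$. All the functions $\chi^{1/k}$ are convex, so $\chi$ is log-convex. The first inequality shows that $\sum H(j)\chi(j)$ is finite, and hence $\chi\in\C_\infty$. The second passes to $\chi$ by dominated convergence. Now let $m\to\infty$.
\end{proof}

\subsection{An averaging lemma}

The following is a classical property of Bernstein polynomials. It is the toric counterpart of the Chow semistability of Segre--Veronese varieties (\cite{Kempf}).

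\begin{lem}\label{average}
Let $\Delta$ be a product of positive integer multiples of standard simplices, and let $f$ be a bounded convex function on $\Delta$. Then the mean of $f$ over $\Delta$ is at most its mean over the lattice points of $\Delta$.
\end{lem}

\begin{proof}
Suppose first that $\Delta=\{bu:u\in\mathbb R_{\geq0}^{l+1},\ \sum u_i=1\}$. For a lattice point $\alpha$ of $\Delta$ put $B_\alpha(bu)=\binom b\alpha u^\alpha$. Then $B_\alpha\geq0$, $\sum_\alpha B_\alpha(y)=1$ and $\sum_\alpha B_\alpha(y)\alpha=y$. By Dirichlet's integral, every $B_\alpha$ has mean $1/\binom{b+l}{l}$, the reciprocal of the number of lattice points. For a general $\Delta$, products of these functions have the same four properties. Jensen's inequality gives $f(y)\leq\sum_\alpha B_\alpha(y)f(\alpha)$, and we take means.
\end{proof}

\section{Integral closures of powers of the maximal ideal}\label{normal}

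The multiplicity of a local ring does not bound its Hilbert function, but it does so after we pass to integral closures. We first treat a graded version, by counting the values of a valuation of maximal rank as in the theory of Okounkov bodies.

\begin{prop}\label{graded}
Let $P=K[X_1,\ldots,X_d]$ be a standard graded polynomial ring over a field. Let $G$ be a reduced $\mathbb Q$-graded $P$-algebra that is integral over $P$ and torsion-free of finite rank $n$. Then for every integer $j\geq0$,
\[
\sum_{j\leq\gamma<j+1}\dim_KG_\gamma\leq n\binom{j+d-1}{d-1}.
\]
\end{prop}

\begin{proof}
Let $L$ be the fraction field of $P$. The ring $G$ embeds in $G\otimes_PL$, which is a product of fields of total degree $n$ over $L$. Let $\nu$ be the valuation of $L$ that sends a polynomial to its lexicographically least exponent. Its value group is $\mathbb Z^d$ and its residue field is $K$. Let $\nu_1,\ldots,\nu_h$ be all the extensions of $\nu$ to the factors of $G\otimes_PL$. Write $\Gamma_i\subseteq\mathbb Q^d$ for the value group of $\nu_i$ and $f_i$ for its residue degree. The fundamental inequality of valuation theory says that
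\[
\sum_i[\Gamma_i:\mathbb Z^d]f_i\leq n.
\]

For $0\neq a\in G_\gamma$ put $\bar\nu(a)=\min_i\nu_i(a)$. We claim that the coordinates of $\bar\nu(a)$ are non-negative and have sum $\gamma$. Let $Y^m+b_1Y^{m-1}+\cdots+b_m$ be the minimal polynomial of $a$ over $L$. Its coefficients lie in $P$, because $P$ is normal. The component of degree $m\gamma$ of the resulting equation for $a$ is again a monic equation of degree $m$. Therefore each nonzero $b_l$ is a form of degree $l\gamma$. For any extension of $\nu$ to an algebraic closure of $L$, the values of the roots of this polynomial are the $\nu_i(a)$. By the Newton polygon, the least of them is $\min_l\nu(b_l)/l$. This proves the claim.

For $\beta\in\mathbb Q^d$, the space
\[
\{a\in G_\gamma:\bar\nu(a)\geq\beta\}/\{a\in G_\gamma:\bar\nu(a)>\beta\}
\]
embeds in the direct sum of the corresponding quotients for the $\nu_i$ on their fields. Its dimension is therefore at most the sum of the $f_i$ with $\beta\in\Gamma_i$. Writing $|\beta|$ for the sum of the coordinates, we obtain
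\[
\sum_{j\leq\gamma<j+1}\dim_KG_\gamma\leq\sum_if_i\cdot\#\{\beta\in\Gamma_i\cap\mathbb Q_{\geq0}^d:j\leq|\beta|<j+1\}.
\]
Each coset of $\mathbb Z^d$ has a representative $\beta_0\in[0,1)^d$. Its points in the set on the right are the $\beta_0+\alpha$ with $\alpha\in\mathbb N^d$ and $|\alpha|=j-\lfloor|\beta_0|\rfloor$. There are at most $\binom{j+d-1}{d-1}$ of them, and the result follows.
\end{proof}

\begin{thm}\label{normalHilbert}
Let $(R,\m)$ be a complete, reduced and equidimensional local ring of dimension $d$. Then for every $j\geq0$,
\[
\len\left(\overline{\m^j}/\overline{\m^{j+1}}\right)\leq\eh(R)\binom{j+d-1}{d-1}.
\]
\end{thm}

\begin{proof}
Replace $R$ by $R[t]_{\m R[t]}$. This preserves lengths and commutes with integral closure (\cite[\S 8.4]{SH}). The new ring is reduced and formally equidimensional, and its residue field $K$ is infinite. Let $Q=(x_1,\ldots,x_d)$ be a minimal reduction of $\m$.

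Let $v_1,\ldots,v_h$ be the Rees valuations of $\m$, normalized by $v_i(\m)=1$, and let $\bar v=\min_iv_i$. Then $\overline{\m^j}=\{a:\bar v(a)\geq j\}$. Consider
\[
G=\bigoplus_{\gamma\in\mathbb Q_{\geq0}}\{a:\bar v(a)\geq\gamma\}/\{a:\bar v(a)>\gamma\}.
\]
It is an algebra over $P=K[X_1,\ldots,X_d]$, where $X_l$ maps to the class of $x_l$ in degree one. We check that Proposition \ref{graded} applies with $n\leq\eh(R)$.

The ring $G$ is reduced because $\bar v(a^q)=q\bar v(a)$. If $\bar v(a)=p/q$, then $a^q$ is integral over $Q^p$, and an equation of integral dependence shows that the class of $a$ is integral over $P$.

Fix $i$ and choose $l$ with $v_i(x_l)=1$. The residue field of $v_i$ is algebraic over the field generated over $K$ by the residues of the $d-1$ ratios $x_m/x_l$ with $m\neq l$. Since $R$ is formally equidimensional, it has transcendence degree $d-1$ over $K$ (\cite[\S\S 10.2, 10.4]{SH}). So these residues are algebraically independent. Consequently a nonzero form of degree $q$ in $P$ lifts to an element on which every $v_i$ takes the value $q$. Multiplication by such a form is injective on $G$, so $G$ is torsion-free.

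Finally, if $G$ contains $n$ homogeneous elements that are linearly independent over $P$, then
\[
\len(R/\m^j)\geq\len(R/\overline{\m^j})=\sum_{\gamma<j}\dim_KG_\gamma\geq nj^d/d!-O(j^{d-1}).
\]
Hence the rank of $G$ is at most $\eh(R)$.
\end{proof}

\section{Reduction to Hilbert functions}\label{lower}

Here we construct ideals of $R[[T]]$ from the functions in $\C_k$. For $k=1$ they are of the type considered in \cite[\S 3]{Mum}.

\begin{thm}\label{reduction}
Let $(R,\m)$ be a Noetherian local ring of dimension $d$ and multiplicity $n$, and let $H$ be a numerical function of multiplicity $n$. Suppose that $R=I_0\supseteq I_1=\m\supseteq I_2\supseteq\cdots$ are ideals such that, for all $j$,
\begin{enumerate}
\item $\m^j\subseteq I_j$, and $I_j$ is integral over $\m^j$ modulo every prime $\p$ with $\dim R/\p=d$;
\item $\len(R/I_{j+1})\leq H(0)+\cdots+H(j)$.
\end{enumerate}
Then $c_k(R)\geq F_k(H)$ for all $1\leq k\leq\infty$.
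\end{thm}

\begin{proof}
Since $F_k(H)\geq F_\infty(H)$, we may assume that $k$ is finite. Let $\chi\in\C_k$ and $0<\varepsilon<1$. The function $r=\max\{0,\chi^{1/k}-\varepsilon\}$ is convex, non-increasing, and has bounded support. For a positive integer $N$ set $a_j=\lceil Nr(j)\rceil$ and
\[
J=\sum_{j\geq0}I_j(T)^{a_j},\qquad J'=\sum_{j\geq0}\m^j(T)^{a_j}.
\]
These are proper ideals of finite colength in $R[[T]]$. By (1) and the associativity formula, $\eh(J)=\eh(J')$.

The coefficients of $T^\beta$ in the elements of $J$ form the ideal $I_j$, where $j$ is least with $a_j\leq|\beta|$. Hence, as $N\to\infty$,
\begin{equation}\label{colength}
\len(R[[T]]/J)=\sum_j\len(I_j/I_{j+1})\binom{a_j+k-1}{k}\leq\frac{N^k}{k!}\Big(\sum_jH(j)r(j)^k+o(1)\Big).
\end{equation}
The inequality follows from (2) by partial summation, because $r$ is non-increasing.

By the convexity of $r$, for every $q\geq1$ we have
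\[
(J')^q\subseteq\sum_{j\geq0}\m^j(T)^{\lceil qNr(j/q)\rceil}.
\]
Counting as in (\ref{colength}), we find that
\[
\len(R[[T]]/(J')^q)\geq\frac{(qN)^k}{k!}\sum_j\len(\m^j/\m^{j+1})\,r(j/q)^k.
\]
Now $\len(\m^j/\m^{j+1})\sim nj^{d-1}/(d-1)!$. Dividing by $q^{d+k}$ and letting $q\to\infty$ gives
\[
\frac{\eh(J)}{(d+k)!}\geq\frac{N^k}{k!}\,n\int r^k\,d\mu.
\]
Combining this with (\ref{colength}) and letting $N\to\infty$, we conclude that
\[
c_k(R)\geq\frac{n\int r^k\,d\mu}{\sum_jH(j)r(j)^k}\geq\frac{n\int r^k\,d\mu}{\sum_jH(j)\chi(j)}.
\]
As $\varepsilon\to0$, the integral tends to $\int\chi\,d\mu$ by monotone convergence.
\end{proof}

\section{Unions of toric cones}\label{upper}

Let $\Delta\subseteq\mathbb R^{d-1}$ be a product of positive integer multiples of standard simplices, of dimension $d-1$. When $d=1$ it is a point, of volume one. Let
\[
C=\{(x,xu):x\geq0,\ u\in\Delta\}\subseteq\mathbb R^d,\qquad A=K[C\cap\mathbb Z^d],
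\]
where $K$ is any field. The ring $A$ is normal and standard graded by the first coordinate, and its multiplicity is $(d-1)!\vol(\Delta)$.

For $m\geq1$, let $B$ be the subring of $A\times\cdots\times A$, with $m$ factors, formed by the tuples whose entries have the same constant term. Let $W(\Delta,m)$ be the completion of $B$ at its homogeneous maximal ideal. Thus $W(\Delta,m)$ describes $m$ copies of a cone glued at the vertex. Its multiplicity is $n=m(d-1)!\vol(\Delta)$, and its Hilbert function is
\[
H(0)=1,\qquad H(j)=m\cdot\#(j\Delta\cap\mathbb Z^{d-1})\quad\text{for }j\geq1.
\]

\begin{thm}\label{cones}
With this notation, $c_k(W(\Delta,m))\leq F_k(H)$ for $1\leq k<\infty$.
\end{thm}

\begin{proof}
It is enough to consider an ideal $J$ of $B[T]$ that is primary to the homogeneous maximal ideal. We begin with the usual passage to form ideals; compare \cite{Lech}, \cite[Theorem 3.1]{HSV} and \cite{MS}. The ring $B[T]$ is $\mathbb Z^{md+k}$-graded, with components of dimension at most one. Order its monomials by total degree and then lexicographically, and let $J^*$ be spanned by the least terms of the elements of $J$. Then $J^*$ is an ideal with the same colength as $J$. Also $(J^*)^q\subseteq(J^q)^*$ for all $q$, so $\eh(J)\leq\eh(J^*)$. We may therefore assume that $J$ is monomial.

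Let $P_i\subseteq C\times\mathbb R_{\geq0}^k$ be the Newton polyhedron of the image of $J$ in the $i$th copy of $A[T]$. For $y\in C$ define
\[
\rho_i(y)=\vol\{z\in\mathbb R_{\geq0}^k:(y,z)\notin P_i\}^{1/k}.
\]
This function is convex, by the convexity of $P_i$ and Theorem \ref{convex}(2). It is non-increasing along rays, has bounded support, and satisfies $0<\rho_i(0)<\infty$. Set
\[
\chi(x)=\frac1{m\vol(\Delta)}\sum_{i=1}^m\int_\Delta\rho_i(x,xu)^k\,du.
\]
Each function $x\mapsto\rho_i(x,xu)$ is convex and non-negative, so $\chi^{1/k}$ is convex by Minkowski's inequality in $L^k$. Hence $\chi/\chi(0)\in\C_k$. By the associativity formula and Theorem \ref{convex}(1),
\begin{equation}\label{multiplicity}
\frac{\eh(J)}{(d+k)!}=\sum_{i=1}^m\int_C\rho_i^k=n\int\chi\,d\mu.
\end{equation}

To estimate the colength, fix a monomial of the $i$th copy of $A$, with exponent $y$. Consider the $\beta\in\mathbb N^k$ for which its product with $T^\beta$ is not in $J$. If $(y,z)\notin P_i$, then $\beta=\lfloor z\rfloor$ is one of them. So the cubes $\beta+[0,1)^k$ cover a set of volume $\rho_i(y)^k$, and there are at least $\rho_i(y)^k$ such $\beta$.

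Taking $y=0$ and averaging over $i$, we see that at least $\chi(0)$ monomials in $T$ alone lie outside $J$. For $j\geq1$, the number of monomials outside $J$ that have degree $j$ in $B$ is at least
\[
\sum_{i=1}^m\ \sum_{\alpha\in j\Delta\cap\mathbb Z^{d-1}}\rho_i(j,\alpha)^k\geq H(j)\chi(j),
\]
by Lemma \ref{average} applied to the convex functions $\rho_i(j,\cdot)^k$ on $j\Delta$. Thus
\[
\len(B[T]/J)\geq\sum_{j\geq0}H(j)\chi(j).
\]
Together with (\ref{multiplicity}), this proves the theorem.
\end{proof}

\section{The main result}\label{mainresult}

Write $W_{d,n}$ for $W(\Delta,n)$ when $\Delta$ is the standard simplex. It is the complete local ring at the origin of the union of the $n$ summands of $K^d\oplus\cdots\oplus K^d$.

\begin{thm}\label{main}
Let $R$ be a Noetherian local ring of dimension $d\geq1$ and multiplicity $n$, and let $1\leq k\leq\infty$. Then
\[
c_k(R)\geq c_k(W_{d,n})=\sup_{\chi\in\C_k}\ \frac{n\int\chi\,d\mu}{1+n\sum_{j\geq1}\binom{j+d-1}{d-1}\chi(j)}.
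\]
\end{thm}

\begin{proof}
Let $H$ be the Hilbert function of $W_{d,n}$, so that $H(j)=n\binom{j+d-1}{d-1}$ for $j\geq1$. The supremum in the statement is $F_k(H)$.

We may assume that $R$ is complete. Let $R'$ be its quotient by the intersection of the primes $\p$ with $\dim R/\p=d$, and let $I_j$ be the preimage in $R$ of $\overline{\m^jR'}$. These ideals satisfy condition (1) of Theorem \ref{reduction}. We have $I_1=\m$ and $\eh(R')\leq n$, so Theorem \ref{normalHilbert} gives $\len(I_j/I_{j+1})\leq H(j)$ for all $j$. Hence condition (2) holds too, and $c_k(R)\geq F_k(H)$.

This applies in particular to $W_{d,n}$. The opposite inequality $c_k(W_{d,n})\leq F_k(H)$ is Theorem \ref{cones} when $k$ is finite. It extends to $k=\infty$ by Lemmas \ref{weights} and \ref{limit}.
\end{proof}

\begin{cor}\label{threshold}
Let $1\leq k\leq\infty$, and put
\[
\delta_{d,k}=\sup_{\chi\in\C_k}\Big(\int\chi\,d\mu-\sum_{j\geq1}\binom{j+d-1}{d-1}\chi(j)\Big).
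\]
There is a Noetherian local ring of dimension $d$ and multiplicity $n$ with $c_k=1$ if and only if $n\leq E_{d,k}:=\lfloor1/\delta_{d,k}\rfloor$. In particular, $E_{d,\infty}$ is the largest multiplicity of a lim-stable local ring of dimension $d$.
\end{cor}

\begin{proof}
The function $\chi(x)=\exp(-sx)$ gives
\begin{equation}\label{exptest}
\delta_{d,k}\geq s^{-d}+1-(1-\exp(-s))^{-d},
\end{equation}
which is positive for large $s$. The supremum in Theorem \ref{main} is at least one, and it is at most one exactly when $n\delta_{d,k}\leq1$.
\end{proof}

\begin{rem}\label{mumford}
For finite $k$, the function $\chi(x)=\max\{0,1-x\}^k$ gives
\[
c_k(R)\geq\frac{k!\,\eh(R)}{(d+k)!},\qquad\delta_{d,k}\geq\frac{k!}{(d+k)!}.
\]
So Mumford's bound is not optimal for $k\geq2$. For $k=1$, inequality (\ref{trapezoid}) shows that $c_1(W_{d,n})=\max\{1,n/(d+1)!\}$. In that case his bound is optimal, and $E_{d,1}=(d+1)!$.
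\end{rem}

For $d\geq2$ let $s_d$ be the largest real root of $\exp(s)=s^{d+1}$. Since $s_d/\log s_d=d+1$, we have $s_d\sim d\log d$.

\begin{cor}\label{asymptotics}
The optimal constants have the following asymptotic behavior.
\begin{enumerate}
\item For fixed $d$, we have $c_\infty(W_{d,n})\sim n/(\log n)^d$ as $n\to\infty$.
\item As $d\to\infty$, we have $E_{d,\infty}\sim s_d^{\,d}$.
\item For fixed finite $k$, we have $E_{d,k}\sim(d+k)!/k!$ as $d\to\infty$.
\end{enumerate}
In particular, for every $k\geq1$ there is a local ring with $c_k>1$ and $c_{k+1}=1$.
\end{cor}

\begin{proof}
(1) Take $\chi(x)=\exp(-sx)$ with $s=\log n+\log\log n$. The denominator in Theorem \ref{main} tends to one and the numerator is $ns^{-d}$. This gives the lower bound.

For the upper bound, put $s=\log n$ and $b=ns^{-d}$, and let $H$ be the Hilbert function of $W_{d,n}$. Since $H(1)=nd$, inequality (\ref{holder}) gives
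\[
n\int\chi\,d\mu\leq b+\Big(\frac bs+1\Big)\sum_{j\geq1}H(j)\chi(j)
\]
for all $\chi\in\C_\infty$. For large $n$ we have $b/s+1\leq b$, and so $c_\infty(W_{d,n})\leq b$.

(2) Let $s=s_d$. Then $(1-\exp(-s))^{-d}-1\sim ds^{-d-1}=o(s^{-d})$. Hence (\ref{exptest}) gives $\delta_{d,\infty}\geq(1-o(1))s^{-d}$.

Next apply (\ref{holder}) with $s-1$ in place of $s$. Since $d/s\to0$, we have
\[
\exp(s-1)(s-1)^{-d-1}=\exp(-1)\Big(\frac s{s-1}\Big)^{d+1}\longrightarrow\exp(-1).
\]
Also $w_1\leq1$ by (\ref{wbound}). So for large $d$ the total coefficient of $\chi(1)$ is less than $d$. The coefficient of $\chi(j)$ for $j\geq2$ is at most $\binom{j+d-1}{d-1}$. Therefore $\delta_{d,\infty}\leq(s-1)^{-d}\sim s^{-d}$.

(3) Remark \ref{mumford} gives the required lower bound for $\delta_{d,k}$. Let $d\geq2$, $\chi\in\C_k$ and $u=\chi(1)^{1/k}$. By Lemma \ref{weights},
\[
\int\chi\,d\mu-\sum_{j\geq1}\binom{j+d-1}{d-1}\chi(j)\leq\int_0^1\chi\,d\mu-u^k.
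\]
The right side can be positive only if $u^k\leq1/d!$. On $[0,1]$ we have $\chi(x)^{1/k}\leq1-x+u$, so Minkowski's inequality yields
\[
\int_0^1\chi\,d\mu\leq\frac{k!}{(d+k)!}\bigg(1+u\binom{d+k}{k}^{1/k}\bigg)^k.
\]
As $\binom{d+k}{k}/d!\to0$, we get $\delta_{d,k}\sim k!/(d+k)!$.

By (3), $E_{d,k}<E_{d,k+1}$ for large $d$. The ring $W_{d,n}$ with $n=E_{d,k+1}$ then proves the last assertion.
\end{proof}

\section{Cohen--Macaulay rings}

The rings $W_{d,n}$ have depth one when $n\geq2$. Among Cohen--Macaulay rings, cones over rational normal scrolls take their place. For $d\geq2$ let
\[
H_n(j)=n\binom{j+d-2}{d-1}+\binom{j+d-2}{d-2}.
\]

\begin{thm}\label{CM}
Let $d\geq2$ and $1\leq k\leq\infty$. Every Cohen--Macaulay local ring $R$ of dimension $d$ and multiplicity $n$ satisfies $c_k(R)\geq F_k(H_n)$. If $n=a(d-1)$, then equality holds for the vertex of the cone over $\mathbb P^1\times\mathbb P^{d-2}$ embedded by $\mathcal O(a,1)$.

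Consequently, if $N$ is the largest integer with $F_k(H_N)=1$, then the largest multiplicity of a Cohen--Macaulay local ring of dimension $d$ with $c_k=1$ lies between $N-d+2$ and $N$.
\end{thm}

\begin{proof}
To bound $\len(R/\m^{j+1})$ we may assume that the residue field is infinite. A minimal reduction $Q$ of $\m$ is generated by a regular sequence, so
\[
\len(R/\m^{j+1})\leq\len(R/\m Q^j)=n\binom{j+d-1}{d}+\binom{j+d-1}{d-1}=\sum_{i\leq j}H_n(i).
\]
Now apply Theorem \ref{reduction} to the original ring, with $I_j=\m^j$.

The completed cone in the statement is $W(\Delta,1)$, where $\Delta$ is the product of $[0,a]$ and the standard simplex of dimension $d-2$. It is Cohen--Macaulay, being a normal toric singularity (\cite{Hochster}). Its Hilbert function is $(aj+1)\binom{j+d-2}{d-2}=H_n(j)$. Equality follows from Theorem \ref{cones}, together with (\ref{wbound}) and Lemma \ref{limit} when $k=\infty$.

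Finally, $F_k(H_n)$ is non-decreasing in $n$, because $H_n(j)/n$ is non-increasing. It equals one for $n=1$, since a regular local ring has $c_k=1$. It is unbounded, as the functions $\exp(-sx)$ show. So $N$ exists. If $N\geq d-1$, take for $n$ the largest multiple of $d-1$ that is at most $N$. Otherwise the lower bound is trivial.
\end{proof}

The upper bound in the next corollary comes from the Hilbert series method of \cite{MS}. The new assertion is that this bound is asymptotically attained.

\begin{cor}
The largest multiplicity of a lim-stable Cohen--Macaulay local ring of dimension $d$ is asymptotic to $\exp(-1)\,s_d^{\,d}$ as $d\to\infty$.
\end{cor}

\begin{proof}
Let $s=s_d$, and let $t$ be the largest real root of $d\exp(t)=t^{d+1}$. Then $t\sim d\log d$ and
\[
s-t=\log d+(d+1)\log(s/t).
\]
The last term is asymptotic to $(s-t)/\log d$. Hence $s-t\sim\log d$ and $(d+1)\log(s/t)\to1$. This shows that $t^d\sim\exp(-1)s^d$.

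Suppose that a lim-stable Cohen--Macaulay ring has multiplicity $n$, and put $q=\exp(-t)=dt^{-d-1}$. Theorem \ref{CM}, with $\chi(x)=\exp(-tx)$, gives
\[
nt^{-d}\leq nq(1-q)^{-d}+(1-q)^{1-d}.
\]
Since $q=o(t^{-d})$ and $dq\to0$, it follows that $n\leq(1+o(1))t^d$.

Conversely, $d\exp(t-1)(t-1)^{-d-1}\to\exp(-1)$, and $w_1\to0$ by (\ref{wbound}). For large $d$, inequalities (\ref{holder}) and (\ref{wbound}) therefore give
\[
\int\chi\,d\mu\leq(t-1)^{-d}+\sum_{j\geq1}\binom{j+d-2}{d-1}\chi(j)
\]
for all $\chi\in\C_\infty$. Thus $F_\infty(H_n)=1$ whenever $n\leq(t-1)^d$. Since $(t-1)^d\sim t^d$, Theorem \ref{CM} completes the proof.
\end{proof}

\subsection{An example}

We close with dimension two, where Corollary \ref{threshold} shows that the Cohen--Macaulay bound of \cite{MS} does not extend to all local rings.

\begin{ex}
We claim that $E_{2,\infty}=36$. That is, every lim-stable local ring of dimension two has multiplicity at most $36$, and the union $W_{2,36}$ of $36$ planes is lim-stable. We must show that $1/37<\delta_{2,\infty}\leq1/36$. Here $d\mu=x\,dx$.

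Let $\chi$ be log-linear on $[0,1]$, $[1,2]$ and $[2,\infty)$, with $\chi(0)=1$ and logarithmic slopes $-\log100$, $-\log16$ and $-\log8$. Then $\chi\in\C_\infty$. Its integrals over the three intervals exceed $0.04450$, $0.00437$ and $0.00074$, while
\[
\sum_{j\geq1}(j+1)\chi(j)=\frac1{50}+\frac{11}{4900}<0.02225.
\]
Hence $\delta_{2,\infty}>0.02736>1/37$.

Now let $\chi\in\C_\infty$ be arbitrary. Integrating (\ref{amgm}) gives
\[
\int_j^{j+1}\chi\,d\mu\leq U_j(s)\chi(j)+V_j(s)\chi(j+1),
\]
where $U_j(s)=j\,a(s)+b(s)$, $V_j(s)=(j+1)a(-s)-b(-s)$, and
\[
a(s)=\frac{s-1+\exp(-s)}{s^2},\qquad b(s)=\frac{s-2+(s+2)\exp(-s)}{s^3},
\]
with $a(0)=1/2$ and $b(0)=1/6$. We choose $s$ separately on each interval:
\[
\begin{array}{c|c|c|c}
j&s&U_j(s)&V_j(s)\\ \hline
0&\log96&<0.0277&<1.684\\
1&\log12&<0.311&<2.087\\
2&1&<0.840&<1.874\\
\geq3&0&j/2+1/6&j/2+1/3
\end{array}
\]
With these choices $V_{j-1}+U_j\leq j+1$ for every $j\geq1$. Summing over the intervals, we obtain $\delta_{2,\infty}\leq U_0<1/36$.
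\end{ex}

\end{document}
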